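\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of upward convergence for non-monotone semiflows with asymptotic translation invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yi and Zhao proved upward convergence for a class of maps that are neither monotone nor translation invariant, but dominate monotone maps whose limiting systems spread. We give a short, self-contained proof of their theorem. A finite chain of compactly supported subsolutions bounds the orbits from below on a space-time wedge, and a single application of their non-monotonicity condition on a translate of the wedge gives convergence. The same chain yields their existence theorems for fixed points, with no translational monotonicity or orbit precompactness required of the comparison maps.
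\end{abstract}

\section{Introduction}

The model case for this paper is the equation
\begin{equation}\label{kpp}
u_t=u_{xx}+u(1-u),\quad x\in\mathbb R,\ t>0,
\end{equation}
whose traveling waves were found by Fisher \cite{F} and by Kolmogorov, Petrovsky and Piskunov \cite{KPP}. Aronson and Weinberger \cite{AW} showed that nonzero, nonnegative data with compact support lead to
\begin{enumerate}
\item[(a)] upward convergence: $u\to1$ uniformly on $|x|\le ct$ if $0<c<2$;
\item[(b)] asymptotic annihilation: $u\to0$ uniformly on $|x|\ge ct$ if $c>2$.
\end{enumerate}
Weinberger \cite{W} extended these results to recursions $u_{n+1}=Q[u_n]$ in which $Q$ preserves order and commutes with translations, and Liang and Zhao \cite{LZ} treated abstract semiflows with the same two properties. For non-monotone systems in homogeneous media, see \cite{HZ,T,YCW}.

Both properties can be lost at once, as in the delayed equation with a shifting habitat
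\begin{equation}\label{delay}
u_t=du_{xx}-\mu u+\mu f(x-ct,u(t-\tau,x)).
\end{equation}
In the moving frame its solution maps are translation invariant only in the limits $x\to\pm\infty$, and they need not be monotone when $f$ is not monotone in $u$. Yi and Zhao first studied such asymptotically invariant maps assuming monotonicity both in the initial data and under translations \cite{YZ1}, and then removed the two assumptions in \cite{YZ2}. The basic result of the latter paper, \cite[Theorem 3.1]{YZ2}, is upward convergence on one side, uniformly over compact sets of initial data. The bilateral and continuous-time upward convergence theorems of \cite{YZ2} are deduced from it, as are those of the sequel \cite{YZ3}.

The original proof, which is the only one we know, has two stages. The first adapts an estimate of \cite{YZ1} for all time steps in a range $[n_0,2n_0]$, extends it by induction, and adjusts the speeds to obtain a positive lower bound. The second treats the lower and upper limits of the orbit as monotone functions of a loss of speed $\varepsilon$. It selects a common point of continuity, extracts extremal sequences at a nearby value of $\varepsilon$, and passes to the limit.

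Our aim is to prove the same theorem more simply. We keep two speeds $a<b$ fixed and work on the wedges
\[
na+\alpha\le x\le nb-\alpha .
\]
Looking back a bounded distance in space and time changes only the margin $\alpha$, and this has no effect as $\alpha\to\infty$. The lower and upper limits are therefore just two numbers, and the second stage takes a few lines. For the first stage we use one time step $m$ and one finite chain of subsolutions. The chain also defines an invariant convex set, so the fixed point theorems of \cite{YZ2} follow at once, under fewer hypotheses. No result of the papers cited here is used in the proofs.

Several ingredients are borrowed. The hypotheses are those of \cite{YZ2}. The plan of bounding the orbit below by a monotone system and then comparing its lower and upper limits goes back to Thieme \cite{T}; see also \cite{HZ,YCW}. Advancing a bump in blocks of time, with strong positivity to start the process, is taken from \cite{YZ1,YZ2}, and cutting off a recursion to get compactly supported subsolutions is an idea of Weinberger \cite{W}. Lemma \ref{squeeze} replaces, without any compactness, the usual argument by entire solutions and a Liouville theorem (see, e.g., \cite{GG,J}). We do not revisit the annihilation theorems of \cite{YZ2}, which rest on an independent linear comparison.

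Section 2 contains the hypotheses and the three steps of the proof. Section 3 gives the main theorem (Theorem \ref{main}) and the fixed point theorem in the unilateral case, followed by their bilateral forms.

\section{Preliminaries}

Let $M$ be a compact metric space, and let $C$ consist of the bounded continuous functions $M\times\mathbb R\to\mathbb R^N$, normed by
\[
\|\varphi\|_C=\sup_{\theta\in M}\sum_{k\ge1}2^{-k}\max_{|x|\le k}|\varphi(\theta,x)|.
\]
Convergence in $C$ implies locally uniform convergence, and the two agree on uniformly bounded sets. The space $Y=C(M,\mathbb R^N)$ has the maximum norm $\|\cdot\|$ and is identified with the functions in $C$ that do not depend on $x$. Inequalities and maxima are taken pointwise and componentwise, and $C_+$, $Y_+$ are the nonnegative cones. Thus $Int(Y_+)$ consists of the functions whose components are all positive. As $M$ is compact, each of its elements dominates a positive multiple of any other. We put
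\[
C_\phi=\{\varphi\in C:0\le\varphi\le\phi\},\qquad T_y[\varphi](\theta,x)=\varphi(\theta,x-y),\qquad \mathbb N=\{0,1,2,\dots\}.
\]
A map of $C_+$ into itself is called continuous if it is continuous on $C_\phi$ for every $\phi\in Int(Y_+)$, and monotone if it preserves $\le$.

From now on, $r^*\in Int(Y_+)$ is fixed and $Q:C_+\to C_+$ is a continuous map with the following property.
\begin{enumerate}
\item[{\bf (UB)}] There is an increasing sequence $\{\phi_l^*\}_{l\ge1}$ in $Int(Y_+)$ such that each element of $Y_+$ lies below some $\phi_l^*$, and $Q[C_{\phi_l^*}]\subseteq C_{\phi_l^*}$ for all $l$.
\end{enumerate}
The speeds $c_\pm^*$ enter through monotone comparison maps.
\begin{enumerate}
\item[{\bf (ACH)}] For each $l\ge1$ there are continuous monotone maps $Q_l,Q_{l,+}:C_+\to C_+$, an element $r_l^*\le\phi_1^*$ of $Int(Y_+)$, and real numbers $c_{l,\pm}^*$ with $c_{l,+}^*+c_{l,-}^*>0$, such that $c_{l,\pm}^*\to c_\pm^*$ as $l\to\infty$ and
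\begin{enumerate}
\item[(a)] $Q\ge Q_l$ on $C_{\phi_l^*}$, and $Q_l[\delta\psi]\ge\delta Q_l[\psi]$ for $\delta\in[0,1]$ and $\psi\in C_{r_l^*}$;
\item[(b)] $Q_{l,+}[r_l^*]=r_l^*$, and $T_{-y}Q_lT_y[\varphi]\to Q_{l,+}[\varphi]$ in $C$ as $y\to\infty$, for each $\varphi\in C_+$;
\item[(c)] if $\varphi\in C_+\setminus\{0\}$ and $-c_{l,-}^*<a'<b'<c_{l,+}^*$, then
\[
\lim_{n\to\infty}\ \max_{na'\le x\le nb'}\|Q_{l,+}^n[\varphi](\cdot,x)-r_l^*\|=0 .
\]
\end{enumerate}
\end{enumerate}
In \cite{YZ2}, the convergence in (b) is assumed for all iterates, and $Q$ itself is assumed to have a limiting map that fixes $r^*$. We need neither assumption.

We first construct the chain of subsolutions.

\begin{prop}\label{chain}
Let {\bf (ACH)} hold. Fix $l$ and $-c_{l,-}^*<a\le b<c_{l,+}^*$, and set $\psi_0=\frac12\max\{0,1-|x|\}\,r_l^*$. Then there are an integer $m\ge1$, a number $y_0>0$ and functions $\psi_1,\dots,\psi_m\in C_{r_l^*}$ with the following properties:
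\begin{itemize}
\item[{\rm (i)}] $\psi_m\ge T_z\psi_0$ for all $z\in[ma,mb]$.
\item[{\rm (ii)}] If $u\in C_{\phi_l^*}$ and $u\ge\delta T_y\psi_j$, where $0\le j<m$, $y\ge y_0$ and $\delta\in(0,1]$, then $Q[u]\ge\delta T_y\psi_{j+1}$.
\end{itemize}
\end{prop}

\begin{proof}
Write $e=r_l^*$, $P=Q_l$ and $P_+=Q_{l,+}$. By (c) with $a'<a$ and $b'>b$, we can fix $m\ge1$ such that $P_+^m[\psi_0]\ge\frac34e$ for $x\in J:=[ma-1,mb+1]$. For $k\ge1$, cut off the orbit of $\psi_0$ by setting
\[
\psi_0^k=\psi_0,\qquad \psi_{j+1}^k=\max\Big\{0,\ P_+[\psi_j^k]-\frac{1+|x|}{k}\,e\Big\}.
\]
Since $P_+$ is monotone and fixes $e$, these functions lie in $C_e$ and vanish for $|x|\ge k$. Since $P_+$ is continuous, induction on $j$ gives $\psi_j^k\to P_+^j[\psi_0]$ as $k\to\infty$. Fix $k$ such that $\psi_m^k\ge\frac12e$ on $J$, and let $\psi_j=\psi_j^k$. Then (i) holds, because $T_z\psi_0$ is at most $\frac12e$ and vanishes outside $J$.

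By (b), there is $y_0>0$ such that
\[
T_{-y}PT_y[\psi_j]\ge P_+[\psi_j]-\frac ek\quad\text{for } |x|\le k,\ y\ge y_0,\ 0\le j<m .
\]
The left side is nonnegative everywhere and $\psi_{j+1}$ vanishes for $|x|\ge k$, so $P[T_y\psi_j]\ge T_y\psi_{j+1}$ on all of $M\times\mathbb R$. For $u$ as in (ii), the monotonicity of $P$ and (a) now give
\[
Q[u]\ge P[u]\ge P[\delta T_y\psi_j]\ge\delta P[T_y\psi_j]\ge\delta T_y\psi_{j+1}.\qedhere
\]
\end{proof}

\begin{rem}
The subhomogeneity in {\rm (a)} is used for one step at a time, on functions that lie below $r_l^*$ by construction. In \cite[Proposition 2.2]{YZ2} it is applied to iterates, which tacitly requires the orbit of the bump to remain in $C_{r_l^*}$. The cut-off makes this unnecessary.
\end{rem}

For $0\le a<b$ and $\alpha>0$, define
\[
D_\alpha=D_\alpha(a,b)=\{(n,x)\in\mathbb N\times\mathbb R:\ na+\alpha\le x\le nb-\alpha\}.
\]
These sets are nonempty, they shrink as $\alpha$ grows, and $x\ge\alpha$ on $D_\alpha$. The next hypothesis lets us place a bump to the right of $y_0$.
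\begin{enumerate}
\item[{\bf (SP)}] There are $\varrho^*>\rho^*>0$ and $N^*\in\mathbb N$ such that, if $\varphi\in C_+$ and $\varphi(\cdot,x')\ne0$, then $Q^n[\varphi](\cdot,x)\in Int(Y_+)$ whenever $n\ge N^*$ and $n\rho^*\le x-x'\le n\varrho^*$.
\end{enumerate}

\begin{prop}\label{lower}
Let {\bf (ACH)} and {\bf (SP)} hold. Fix $l$ and $-c_{l,-}^*<a<b<c_{l,+}^*$ with $a\ge0$, and let $K\subseteq C_{\phi_l^*}\setminus\{0\}$ be compact. Then there are $\sigma,\alpha_0>0$ such that
\begin{equation}\label{lb}
Q^n[\varphi](\cdot,x)\ge\sigma r^*,\quad\forall\,(n,x)\in D_{\alpha_0},\ \varphi\in K.
\end{equation}
\end{prop}

\begin{proof}
Take $m$, $y_0$ and $\psi_j$ from Proposition \ref{chain}. By compactness, there is $R>0$ such that no $\varphi\in K$ vanishes identically on $M\times[-R,R]$. Choose $n_0\ge N^*$ so large that $x_0:=n_0(\rho^*+\varrho^*)/2\ge y_0$ and
\[
I:=[x_0-1,\,x_0+mb+1]\subseteq[n\rho^*+R,\ n\varrho^*-R]\quad\text{for } n_0\le n<n_0+m .
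\]
For these $n$, the continuous function $(\varphi,\theta,x)\mapsto Q^n[\varphi](\theta,x)$ has positive components on the compact set $K\times M\times I$, by {\bf (SP)}. Hence it is at least $\delta r_l^*$ there, for some $\delta\in(0,1]$. This gives the cases $j<m$ of the claim
\begin{equation}\label{cone}
Q^{n_0+j}[\varphi]\ge\delta T_{x_0+z}\psi_0,\quad\forall\, j\in\mathbb N,\ z\in[ja,jb],\ \varphi\in K .
\end{equation}
For $j\ge m$, write $z=z_1+z_2$ with $z_1\in[(j-m)a,(j-m)b]$ and $z_2\in[ma,mb]$. Then $y:=x_0+z_1\ge y_0$ because $a\ge0$, and $Q^{n_0+j-m}[\varphi]\ge\delta T_y\psi_0$ by induction. Applying Proposition \ref{chain}-(ii) $m$ times, and then (i), we get
\[
Q^{n_0+j}[\varphi]\ge\delta T_y\psi_m\ge\delta T_{y+z_2}\psi_0,
\]
which proves \eqref{cone}.

Let $\alpha_0=x_0+n_0b$. If $(n,x)\in D_{\alpha_0}$, then $j=n-n_0$ and $z=x-x_0$ satisfy $j\ge0$ and $ja\le z\le jb$. Evaluating \eqref{cone} at $x$ gives $Q^n[\varphi](\cdot,x)\ge\frac\delta2r_l^*$, and \eqref{lb} follows.
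\end{proof}

It remains to pass from a lower bound to convergence. Here the non-monotonicity condition of \cite{YZ2} takes the place of a comparison principle.
\begin{enumerate}
\item[{\bf (NM)}] Whenever $0<r\le s\le t$ and $(r,s)\ne(1,1)$, there are $p\in\mathbb N$, $\gamma\in(0,r)$ and $d,z>0$ with the following property. Put $\kappa=\frac{t+\gamma}{r-\gamma}$, $\xi(x)=\max\{0,\min\{1,d+1-|x|\}\}$ and
\[
\Sigma=\big\{\psi\in C:\ (r-\gamma)\xi r^*\le\psi\le(s+\gamma)\big(\kappa-(\kappa-1)\xi\big)r^*\big\}.
\]
Then either $Q^p[T_y\psi](\cdot,y)\ge(r+\gamma)r^*$ for all $y\ge z$ and $\psi\in\Sigma$, or $Q^p[T_y\psi](\cdot,y)\le(s-\gamma)r^*$ for all $y\ge z$ and $\psi\in\Sigma$.
\end{enumerate}
Since $\kappa\ge1$, $(s+\gamma)\kappa\ge t$ and $\xi$ vanishes for $|x|\ge d+1$, the set $\Sigma$ contains every $\psi\in C_{tr^*}$ such that
\begin{equation}\label{window}
(r-\gamma)r^*\le\psi(\cdot,x)\le(s+\gamma)r^*\quad\text{for } |x|\le d+1 .
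\end{equation}

\begin{lemma}\label{squeeze}
Let {\bf (NM)} hold and $0\le a<b$. If a nonempty set $K\subseteq C_{\phi_l^*}$ satisfies \eqref{lb} for some $\sigma,\alpha_0>0$, then
\[
\lim_{\alpha\to\infty}\sup\big\{\|Q^n[\varphi](\cdot,x)-r^*\|:\ (n,x)\in D_\alpha,\ \varphi\in K\big\}=0 .
\]
\end{lemma}

\begin{proof}
Fix $t$ with $\phi_l^*\le tr^*$. Let $\underline U(\alpha)$ and $\overline U(\alpha)$ be the infimum and the supremum of the ratios $Q^n[\varphi]_i(\theta,x)/r_i^*(\theta)$ over $(n,x)\in D_\alpha$, $\varphi\in K$, $\theta\in M$ and $1\le i\le N$. As $\alpha\to\infty$, we have $\underline U(\alpha)\uparrow r$ and $\overline U(\alpha)\downarrow s$, where $\sigma\le r\le s\le t$. We must show that $r=s=1$.

Suppose not, and take $p,\gamma,d,z$ from {\bf (NM)}. Choose $\alpha\ge z$ with $\underline U(\alpha)\ge r-\gamma$ and $\overline U(\alpha)\le s+\gamma$, and let $\beta=\alpha+d+1+pb$. If $(n,x)\in D_\beta$, then $n\ge p$, and
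\[
(n-p)a+\alpha\le x'\le(n-p)b-\alpha\quad\text{whenever } |x'-x|\le d+1 ,
\]
that is, $(n-p,x')\in D_\alpha$. So for each $\varphi\in K$, the function $\psi=T_{-x}Q^{n-p}[\varphi]\in C_{tr^*}$ satisfies \eqref{window}. Moreover, $x\ge z$ and $Q^n[\varphi]=Q^p[T_x\psi]$. Hence {\bf (NM)} gives $\underline U(\beta)\ge r+\gamma$ or $\overline U(\beta)\le s-\gamma$. Both are impossible, because $\underline U(\beta)\le r$ and $\overline U(\beta)\ge s$.
\end{proof}

\section{Discrete-time semiflows}

We now read off upward convergence and the existence of fixed points, first with hypotheses at $+\infty$ only and then with hypotheses at both ends.

\subsection{The unilateral limit case}

The main result is \cite[Theorem 3.1]{YZ2}. Part (ii) of that theorem is the case $K=\{\varphi\}$.

\begin{thm}\label{main}
Let {\bf (ACH)}, {\bf (NM)} and {\bf (SP)} hold. Let $c\ge0$, $-c_-^*<c<c_+^*$ and $0<\varepsilon<c_+^*-c$. Then for every compact, uniformly bounded set $K\subseteq C_+\setminus\{0\}$,
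\[
\lim_{\alpha\to\infty}\sup\big\{\|Q^n[\varphi](\cdot,x)-r^*\|:\ n\ge\alpha,\ \alpha+nc\le x\le n(c_+^*-\varepsilon),\ \varphi\in K\big\}=0 .
\]
\end{thm}

\begin{proof}
Put $a=c$ and $b=c_+^*-\varepsilon/2$. Choose $l$ so large that $-c_{l,-}^*<a<b<c_{l,+}^*$ and $K\subseteq C_{\phi_l^*}$. The pairs $(n,x)$ in the statement belong to $D_{\alpha\min\{1,\varepsilon/2\}}(a,b)$, so Proposition \ref{lower} and Lemma \ref{squeeze} give the result.
\end{proof}

Uniformity in $K$ is what allows the passage to a continuous-time semiflow in \cite[Section 4]{YZ2}, where $K$ is an orbit segment. We also recover \cite[Theorem 3.2]{YZ2}.

\begin{thm}\label{linear}
Let {\bf (ACH)}, {\bf (NM)} and {\bf (SP)} hold. Put $c_0=\max\{0,-c_-^*\}$ and let $0<\varepsilon<\frac12(c_+^*-c_0)$. Then for $K$ as in Theorem \ref{main},
\[
\lim_{n\to\infty}\sup\big\{\|Q^n[\varphi](\cdot,x)-r^*\|:\ n(c_0+\varepsilon)\le x\le n(c_+^*-\varepsilon),\ \varphi\in K\big\}=0 .
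\]
\end{thm}

\begin{proof}
Use Theorem \ref{main} with $c=c_0+\varepsilon/2$ and $\alpha=n\min\{1,\varepsilon/2\}$.
\end{proof}

For fixed points we assume, as in \cite{YZ2}, the following property. By Schauder's theorem, it holds if $Q[C_{\phi_1^*}]$ is precompact.
\begin{enumerate}
\item[{\bf (FP)}] Every nonempty, closed and convex set $\mathcal K\subseteq C_{\phi_1^*}$ with $Q[\mathcal K]\subseteq\mathcal K$ contains a fixed point of $Q$.
\end{enumerate}

\begin{thm}\label{fixed}
Let {\bf (ACH)}, {\bf (NM)} and {\bf (FP)} hold, and let $c_-^*>0$. Then $Q$ has a fixed point $W\in C_{\phi_1^*}$ with $W(\cdot,\infty)=r^*$.
\end{thm}

\begin{proof}
Choose $l$ with $c_{l,-}^*>0$, and apply Proposition \ref{chain} with some $a=b\le0$ in $(-c_{l,-}^*,c_{l,+}^*)$. The set
\[
\mathcal K_+=\{u\in C_{\phi_1^*}:\ u\ge T_y\psi_j\ \text{ for all } y\ge y_0,\ 0\le j<m\}
\]
is closed and convex, and it contains $\phi_1^*$. Let $u\in\mathcal K_+$ and $y\ge y_0$. Property (ii) gives $Q[u]\ge T_y\psi_j$ for $1\le j\le m$. As $y-ma\ge y_0$, we also have $Q[u]\ge T_{y-ma}\psi_m\ge T_y\psi_0$ by (i). Thus $Q[\mathcal K_+]\subseteq\mathcal K_+$, and $\mathcal K_+$ contains a fixed point $W$.

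Since $W(\cdot,x)\ge\frac12r_l^*$ for $x\ge y_0$, Lemma \ref{squeeze} applies to $K=\{W\}$ and the wedges $D_\alpha(0,1)$. The projection of $D_\alpha(0,1)$ on the $x$-axis is $[\alpha,\infty)$, so $W(\cdot,\infty)=r^*$.
\end{proof}

\begin{rem}
In \cite[Theorem 3.4]{YZ2}, it is further assumed that $T_{-y}Q_l\ge Q_lT_{-y}$ for $y\ge0$, and that the orbits of $\phi_1^*$ under $Q_l$ and under a suitable $T_zQ_l$ are precompact. Theorem \ref{fixed} shows that these assumptions can be dropped.
\end{rem}

\subsection{The bilateral limit case}

Let $\mathcal S[\varphi](\theta,x)=\varphi(\theta,-x)$ and $\tilde Q=\mathcal SQ\mathcal S$. In this subsection, both $Q$ and $\tilde Q$ are assumed to satisfy {\bf (ACH)}, {\bf (NM)} and {\bf (SP)}. For $\tilde Q$, the triple $(r^*,c_+^*,c_-^*)$ is denoted by $(r_-^*,c_-^*(-\infty),c_+^*(-\infty))$. Set $\bar r(x)=r^*$ for $x\ge0$ and $\bar r(x)=r_-^*$ for $x<0$. The next result contains \cite[Theorems 3.5 and 3.8]{YZ2}.

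\begin{thm}\label{bilateral}
Let $\varphi\in C_+\setminus\{0\}$ and $u_n=Q^n[\varphi]$.
\begin{itemize}
\item[{\rm (i)}] If $0<2\varepsilon<\min\{c_+^*,\,c_-^*(-\infty),\,c_+^*+c_-^*,\,c_+^*(-\infty)+c_-^*(-\infty)\}$, then $\|u_n(\cdot,x)-\bar r(x)\|\to0$ as $n\to\infty$, uniformly for $x/n$ in
\[
\big[-c_-^*(-\infty)+\varepsilon,\ \min\{0,c_+^*(-\infty)\}-\varepsilon\big]\cup\big[\max\{0,-c_-^*\}+\varepsilon,\ c_+^*-\varepsilon\big].
\]
\item[{\rm (ii)}] Suppose that $c_\pm^*>0$, $c_\pm^*(-\infty)>0$ and $0<\varepsilon<\min\{c_+^*,c_-^*(-\infty)\}$. Put $I_n=[n(-c_-^*(-\infty)+\varepsilon),\,n(c_+^*-\varepsilon)]$. Then
\[
\lim_{\alpha\to\infty}\sup\{\|u_n(\cdot,x)-\bar r(x)\|:\ n\ge\alpha,\ x\in I_n,\ |x|\ge\alpha\}=0 .
\]
\item[{\rm (iii)}] If, in the situation of {\rm (ii)}, $u_n\to W$ in $C$, then
\[
\lim_{n\to\infty}\max_{x\in I_n}\|u_n(\cdot,x)-W(\cdot,x)\|=0 .
\]
\end{itemize}
\end{thm}

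\begin{proof}
Applied to $(Q,\varphi)$ and to $(\tilde Q,\mathcal S[\varphi])$, Theorem \ref{linear} gives (i), and Theorem \ref{main} with $c=0$ gives (ii). For (iii), let $\eta>0$ and choose $\alpha$ for which the supremum in (ii) is at most $\eta$. Letting $n\to\infty$ with $x$ fixed, we get $\|W(\cdot,x)-\bar r(x)\|\le\eta$ for $|x|\ge\alpha$. Hence $\|u_n(\cdot,x)-W(\cdot,x)\|\le2\eta$ when $n\ge\alpha$, $x\in I_n$ and $|x|\ge\alpha$. On $|x|\le\alpha$, the convergence $u_n\to W$ is uniform.
\end{proof}

Finally, we obtain \cite[Theorem 3.7]{YZ2}, again without its extra conditions on the comparison maps.

\begin{thm}
Let {\bf (FP)} hold, together with one of the following:
\begin{itemize}
\item[{\rm (i)}] $c_-^*>0$ and $c_+^*(-\infty)>0$;
\item[{\rm (ii)}] $c_-^*>0$ and $c_-^*(-\infty)>0$;
\item[{\rm (iii)}] $c_+^*>0$ and $c_+^*(-\infty)>0$.
\end{itemize}
Then $Q$ has a fixed point $W\in C_{\phi_1^*}$ with $W(\cdot,\infty)=r^*$ and $W(\cdot,-\infty)=r_-^*$.
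\end{thm}

\begin{proof}
In case (i), let $\mathcal K_+$ and $\tilde{\mathcal K}_+$ be the sets constructed for $Q$ and $\tilde Q$ in the proof of Theorem \ref{fixed}. The set $\mathcal K_+\cap\mathcal S[\tilde{\mathcal K}_+]$ is closed and convex, contains $\phi_1^*$, and is mapped into itself by $Q$. It therefore contains a fixed point, and the last paragraph of that proof gives both limits.

In case (iii), $\tilde Q$ inherits {\bf (FP)}, so Theorem \ref{fixed} for $\tilde Q$ gives a fixed point $W\in C_{\phi_1^*}$ of $Q$ with $W(\cdot,-\infty)=r_-^*$. In particular, $W\ne0$. Choose $l$ with $c_{l,+}^*>0$, and $0\le a<b$ in $(-c_{l,-}^*,c_{l,+}^*)$. Proposition \ref{lower} and Lemma \ref{squeeze} apply to $K=\{W\}$. For each $\alpha$, consecutive intervals $[na+\alpha,nb-\alpha]$ overlap once $n$ is large, so they cover a half-line. Thus $W(\cdot,\infty)=r^*$. Case (ii) is case (iii) for $\tilde Q$.
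\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} D. G. Aronson and H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, Adv. Math. 30 (1978), 33--76.

\bibitem{F} R. A. Fisher, The wave of advance of advantageous genes, Ann. Eugenics 7 (1937), 355--369.

\bibitem{GG} T. Giletti and J.-S. Guo, Spreading dynamics for diffusive competition systems in shifting environments, arXiv:2607.19028.

\bibitem{HZ} S.-B. Hsu and X.-Q. Zhao, Spreading speeds and traveling waves for nonmonotone integrodifference equations, SIAM J. Math. Anal. 40 (2008), 776--789.

\bibitem{J} Z. Jin, Spreading speeds for prey-predator systems in a shifting environment: a short proof, arXiv:2606.14059.

\bibitem{KPP} A. N. Kolmogorov, I. G. Petrovsky and N. S. Piskunov, \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique, Bull. Univ. \'Etat Moscou, S\'er. Int. A 1 (1937), 1--25.

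\bibitem{LZ} X. Liang and X.-Q. Zhao, Asymptotic speeds of spread and traveling waves for monotone semiflows with applications, Comm. Pure Appl. Math. 60 (2007), 1--40.

\bibitem{T} H. R. Thieme, Density-dependent regulation of spatially distributed populations and their asymptotic speed of spread, J. Math. Biol. 8 (1979), 173--187.

\bibitem{W} H. F. Weinberger, Long-time behavior of a class of biological models, SIAM J. Math. Anal. 13 (1982), 353--396.

\bibitem{YCW} T. Yi, Y. Chen and J. Wu, Unimodal dynamical systems: comparison principles, spreading speeds and travelling waves, J. Differential Equations 254 (2013), 3538--3572.

\bibitem{YZ1} T. Yi and X.-Q. Zhao, Propagation dynamics for monotone evolution systems without spatial translation invariance, J. Funct. Anal. 279 (2020), 108722.

\bibitem{YZ2} T. Yi and X.-Q. Zhao, Spatio-temporal dynamics for non-monotone semiflows with limiting systems having spreading speeds, arXiv:2305.00051. Statement numbers refer to the arXiv version.

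\bibitem{YZ3} T. Yi and X.-Q. Zhao, Spatio-temporal dynamics for a class of monotone evolution systems, arXiv:2510.18698.

\end{thebibliography}

\end{document}
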